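\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\newcommand*\Real{\mathbb{R}}
\newcommand*\Realnn{\mathbb{R}_{\ge0}}
\newcommand*\Rat{\mathbb{Q}}
\newcommand*\Int{\mathbb{Z}}
\newcommand*\compop{\mathbin{\triangleright}}
\newcommand*\Reach{\mathrm{Reach}}

\begin{document}

\title{Real-Time Energy Problems with One Clock\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cachera, Fahrenberg and Legay proved that reachability, coverability and B\"uchi acceptance are decidable for real-time energy automata, and conjectured an exponential time bound. We show that these problems can be solved in polynomial time, and for a much larger class: one-clock timed automata with resets, strict and non-strict guards, rates and transition prices of either sign, and an optional battery capacity. The bound also holds for B\"uchi acceptance by time-divergent runs. For this class, the best previous upper bound without a capacity was exponential, and with a capacity we know of no earlier decision procedure.
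\end{abstract}

\section{Introduction}

A device which lives on a rechargeable battery has to be scheduled against two resources at once, time and energy. Its designer will want to know
\begin{itemize}
\item \emph{whether the stored energy suffices to meet a goal on time,}
\item \emph{whether a given reserve can be left over at that moment, and}
\item \emph{whether a recurring duty can be served forever.}
\end{itemize}

Consider for example a buoy whose battery holds $10$ units. Once in every period of $8$ hours it must send a report, which uses up a full battery. It gains $2$ units per hour before the report and $1$ unit per hour afterwards. If a period starts with $x$ units, the best schedule is to report as soon as the battery is full, after $(10-x)/2$ hours, and the period then ends with $3+x/2$ units. Starting from an empty battery, successive periods end with $3, 4.5, 5.25,\dotsc$ units. So every level below $6$ can be had at the end of some period, but $6$ itself cannot. The best level is not attained by any finite run, and an extra unit of input energy yields less than an extra unit of output.

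The \emph{real-time energy automata} (RTEAs) of Cachera, Fahrenberg and Legay~\cite{CFL19} gain energy in states, pay for transitions, and have a total time budget. The main theorem of~\cite{CFL19} says that the three questions above are decidable for RTEAs. Its authors conjecture that exponential time suffices, and they leave clock constraints and resets to future work. The buoy is not an RTEA, since it has a periodic clock and a bounded battery.

In this paper we prove that \emph{all three questions can be decided in polynomial time}, with numbers written in binary (Theorem~\ref{th:main}). The result holds for arbitrary one-clock automata. The clock may be tested and reset, rates and prices may have either sign, and the battery may have a capacity above which energy is lost. Infinite runs may be required to let time diverge. In particular, this confirms the conjecture of~\cite{CFL19} in a stronger form.

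The method of~\cite{CFL19} is to compose energy functions in a locally closed semiring, where every iteration stabilizes after finitely many rounds. The buoy shows that this property fails in our setting, so we proceed differently. We first prove that the relation between input energy, duration and output energy, for stretches of a run which do not interact with the clock, consists of polynomially many polyhedra. This reduces the automaton to an untimed graph whose edges carry affine maps and whose vertices carry intervals. We then solve reachability in such graphs by linear programming, using a duality which exchanges energy requirements with capacities. Infinite runs need the most care, because an accepting run may exist although none is periodic. We characterize their existence by four conditions which can be tested in polynomial time.

\subsection*{Related work}

Energy problems for weighted timed automata were introduced in~\cite{BFLMS08}, which treats one-clock automata \emph{without} transition prices in polynomial time. With four clocks, existence of an infinite run is undecidable~\cite{BLM14}.

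Three results are closest to ours. Bouyer, Fahrenberg, Larsen and Markey~\cite{BFLM10} give exponential-time algorithms for reachability and infinite runs in one-clock automata with prices and without a capacity. (They also treat exponentially growing energy, which we do not.) \'Esik, Fahrenberg, Legay and Quaas~\cite{EFLQ13} decide reachability and B\"uchi acceptance in exponential time for untimed automata labeled with piecewise affine functions satisfying $f(x+\delta)\ge f(x)+\delta$ for $\delta\ge0$. The buoy violates this inequality. Dziadek, Fahrenberg and Schlehuber-Caissier~\cite{DFS} solve the time-divergent B\"uchi problem for one-clock automata with a capacity and without prices, and leave prices to future work. Theorem~\ref{th:main} and Corollary~\ref{co:pwa} lower both exponential bounds to polynomial ones and settle the case left open in~\cite{DFS}. The one-clock recharge automata of~\cite{EF} are another special case of our model.

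Several of our tools are adapted from earlier work. Cutting a schedule at points where the battery is empty or full goes back to Khuller, Malekian and Mestre~\cite{KMM11}. Dorfman, Kaplan, Tarjan, Thorup and Zwick~\cite{DKTTZ24} extended it to prices of either sign. If their charging cost is read as time, their algorithm already gives polynomial-time reachability in the reset-free case with a deadline, positive rates and no extra bounds on transitions. Lemma~\ref{le:normal} is a variant of their structure lemma, and Lemma~\ref{le:zero} is related to the size bounds on consumption profiles in~\cite{BSWZ17}. The link between paths of affine maps and inequalities in two variables is classical~\cite{AS80}, and enabling guards one at a time is familiar from interval analysis~\cite{GLRSSW09}. The one-clock regions are those of~\cite{LMS04}, and we bound the clock as in~\cite{BFH01,DFS}.

\section{Real-Time Energy Automata with a Clock}\label{se:model}

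\begin{defi}
A \emph{one-clock energy automaton} $A$ has a finite set $S$ of \emph{states}, an \emph{initial} state $s_0$, sets $F\subseteq S$ of \emph{accepting} and $S_{\mathrm u}\subseteq S$ of \emph{urgent} states, \emph{rates} $r:S\to\Rat$, a \emph{capacity} $U\in\Rat_{\ge0}\cup\{\infty\}$, and finitely many \emph{transitions}. A transition leads from a state to a state and carries
\begin{itemize}
\item a \emph{guard} $g\subseteq\Realnn$, which is an interval with rational or infinite endpoints,
\item a \emph{price} $p\in\Rat$ and a \emph{bound} $b\in\Rat$ with $b\ge\max(0,-p)$, and
\item optionally a \emph{reset} of the clock to a constant in $\Rat_{\ge0}$.
\end{itemize}
\end{defi}

Let $L=[0,U]\cap\Real$ be the set of energy levels. A \emph{configuration} is a triple $(s,c,x)\in S\times\Realnn\times L$ of a state, a clock value and an energy level. There are two kinds of steps from $(s,c,x)$.
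\begin{itemize}
\item A \emph{delay} $d\in\Realnn$ is possible if $x+r(s)d\ge0$, and $d=0$ in case $s$ is urgent. It leads to $(s,c+d,\min(U,x+r(s)d))$.
\item A transition from $s$ to $s'$ is possible if $c\in g$ and $x\ge b$. It leads to $(s',c',\min(U,x+p))$, where $c'$ is the reset value if there is one, and $c'=c$ otherwise.
\end{itemize}
A \emph{run} is a finite or infinite sequence of steps, and its \emph{duration} is the sum of its delays. A run is \emph{accepting} if it takes infinitely many transitions into $F$, and \emph{divergent} if its duration is infinite. Runs are \emph{monotone}: with more initial energy the same steps remain possible, and no energy level decreases.

The input to the following problems is $A$ together with rationals $x_0\in L$ and $y\ge0$.

\begin{prob}[State reachability]\label{pr:reach}
Is there a run from $(s_0,0,x_0)$ which ends with a transition into $F$?
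\end{prob}

\begin{prob}[Coverability]\label{pr:cover}
Is there such a run with final energy at least $y$?
\end{prob}

\begin{prob}[B\"uchi acceptance]\label{pr:buchi}
Is there an accepting run from $(s_0,0,x_0)$?
\end{prob}

\begin{prob}[Divergent B\"uchi acceptance]\label{pr:div}
Is there a divergent accepting run from $(s_0,0,x_0)$?
\end{prob}

An RTEA with time budget $t\le\infty$ is the special case with $U=\infty$, non-negative rates, non-positive prices, no urgent states, no resets, and all guards equal to $[0,t]\cap\Real$. Problems~\ref{pr:reach}--\ref{pr:buchi} are then the problems of~\cite{CFL19} for finite energies and delays, except that the empty run has to be checked separately. We use rationals in place of the computable reals of~\cite{CFL19}, for which even the comparison $x_0\ge b$ is undecidable.

State invariants can be moved into the guards of incoming and outgoing transitions. Transition-based, generalized B\"uchi and parity conditions reduce to ours by the usual polynomial constructions on the finite control.

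By rescaling time and energy, we assume throughout that \emph{all bounds, prices, reset values and finite guard endpoints are integers, as is $U$ if finite}. Transitions with $b>U$ are deleted.

\section{Affine Energy Graphs}\label{se:graphs}

This section solves the untimed problems to which everything else will be reduced.

We use two standard facts~\cite{Sch86}. First, a rational linear program can be tested for feasibility and solved in polynomial time. Second, a fixed number of variables can be eliminated from a system of strict and non-strict linear inequalities in polynomial time, and non-strict systems stay non-strict. A \emph{polyhedron} is the solution set of a finite such system with rational coefficients. To \emph{compute} a subset of $\Real^n$ means to list polyhedra whose union it is.

\begin{defi}
An \emph{affine energy graph} (AEG) is a finite directed multigraph with the following labels. Each vertex $v$ carries a non-empty interval $N_v\subseteq\Real$ with endpoints $l_v\le h_v$ in $\Rat\cup\{\pm\infty\}$. Each edge $e$ carries a map $\varphi_e(x)=a_ex+c_e$ with rational coefficients and $a_e>0$, and is declared \emph{strict} or \emph{non-strict}.

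A \emph{configuration} is a pair $(v,x)$ with $x\in N_v$. A \emph{run} is a sequence of configurations $(v_i,x_i)$, joined by edges $e_i:v_i\to v_{i+1}$, such that $x_{i+1}\le\varphi_{e_i}(x_i)$, with strict inequality if $e_i$ is strict.
\end{defi}

Edges are non-strict unless we say otherwise. As a run may discard energy, $l_v$ acts as a requirement and $h_v$ as a capacity.

The \emph{dual} of an AEG is obtained by reversing all edges, replacing $N_v$ by $-N_v$, and replacing $\varphi_e$ by $x\mapsto(x+c_e)/a_e$. Its finite runs are those of the original, reversed and negated.

\subsection{Reachability}

Fix a \emph{source} $\sigma$ without incoming edges. A configuration or vertex is \emph{reachable} if it occurs in a run which starts at $\sigma$, with any value in $N_\sigma$. Let $\tau\ne\sigma$ be a \emph{sink} without outgoing edges, and call all other vertices \emph{inner}.

\begin{lem}\label{le:free}
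If $N_v=\Real$ for all inner vertices $v$, then reachability of $\tau$ is decidable in polynomial time.
\end{lem}

\begin{proof}
If there is no path from $\sigma$ to $\tau$, the answer is no. Otherwise delete all vertices which lie on no such path. Put $h=h_\sigma$ and $l=l_\tau$, and write $\varphi_\pi$ for the composition of the maps along a path $\pi$.

If $\varphi_\pi(h)>l$ for some path $\pi$ from $\sigma$ to $\tau$, then $\tau$ is reachable. Indeed, start at or near $h$ and choose every inner value slightly below its bound. The bound on the last value then exceeds $l$, and so it exceeds some element of $N_\tau$. The same argument applies if $h=\infty$ or $l=-\infty$, so assume that both are finite. Consider the system
\[
z_\sigma=h,\qquad z_\tau=l,\qquad z_v\ge\varphi_e(z_u)\quad\text{for all edges }e:u\to v.
\]
Suppose that $\varphi_\pi(h)\le l$ for all paths $\pi$ from $\sigma$ to $\tau$. For inner $v$, let $z_v$ be the supremum of $\varphi_\pi(h)$ over the paths from $\sigma$ to $v$. This is finite because $v$ has a path to $\tau$, and it defines a solution. Hence if the system has no solution, then $\tau$ is reachable.

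Otherwise compute a solution $z$. By induction, every run from $\sigma$ satisfies $x_i\le z_{v_i}$. As slopes are positive, once one of these inequalities is strict, so are all later ones. A run to $\tau$ ends with a value at least $l=z_\tau$, so it has equality throughout. Thus $\tau$ is reachable iff $h\in N_\sigma$, $l\in N_\tau$, and there is a path from $\sigma$ to $\tau$ of non-strict edges $e:u\to v$ with $z_v=\varphi_e(z_u)$.
\end{proof}

\begin{prop}\label{pp:reach}
Reachability of $\tau$ in an arbitrary AEG $G$ is decidable in polynomial time.
\end{prop}

\begin{proof}
Let $X$ be a set of inner vertices known to be reachable, and let $w\notin X\cup\{\sigma\}$. Form $G_{X,w}$ by restricting $G$ to $X\cup\{\sigma,w\}$, deleting the edges which leave $w$, and replacing $N_v$ by its downward closure in $\Real$ for each $v\in X$.

We claim that if $(v,y)$ is reachable in $G_{X,w}$, then some $(v,y')$ with $y'\ge y$ is reachable in $G$. This is clear for $v=\sigma$. Consider a step from $(u,x)$ to $(v,y)$, where by induction some $(u,x')$ with $x'\ge x$ is reachable in $G$. If $y$ belongs to the original interval $N_v$, then $G$ has a step from $(u,x')$ to $(v,y)$. If not, then $v\in X$ and $y$ lies below all of $N_v$, so any value reachable at $v$ in $G$ will do.

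So if $w$ is reachable in $G_{X,w}$, it is reachable in $G$. Conversely, if a run of $G$ from $\sigma$ leaves $X\cup\{\sigma\}$, then its first vertex $w$ outside this set is reachable in $G_{X,w}$. We may therefore start with $X=\emptyset$ and add vertices until either $\tau$ is found or no vertex can be added. This takes quadratically many tests on graphs whose inner intervals are all unbounded below.

For each test, pass to the dual graph, in which source and sink are exchanged and the inner intervals are unbounded above. Apply the same procedure there. In the resulting tests all inner intervals equal $\Real$, so Lemma~\ref{le:free} applies.
\end{proof}

By adding copies of two vertices $u,v$ as a new source and sink, we can thus decide whether there is a non-empty run from $u$ to $v$ with first and last values in prescribed intervals. Empty runs can be checked directly. By using two copies of the graph, we can also demand a visit to a given set of vertices. We call such tests \emph{queries}.

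\begin{lem}\label{le:sup}
Let $h_\sigma<\infty$. For each vertex $v$, the set $\Reach(v)$ of values reachable at $v$ is an interval which can be computed in polynomial time.
\end{lem}

\begin{proof}
Find and delete the unreachable vertices. The set $\Reach(v)$ is downward closed within $N_v$. It therefore suffices to compute $M_v=\sup\Reach(v)$, since one more query tells whether $M_v$ is attained.

Call $v$ \emph{full} if $v=\sigma$, or if $\varphi_e(x)>h_v$ for some edge $e:u\to v$ and some $x\in\Reach(u)$. Fullness can be tested by queries, and for full $v$ we have $M_v=h_v<\infty$. If $v$ is not full, then
\begin{equation}\label{eq:sup}
M_v\ge\varphi_e(M_u)\quad\text{for all edges }e:u\to v.
\end{equation}
Otherwise $M_v<\varphi_e(x)\le h_v$ for some $x\in\Reach(u)$, and the numbers strictly between $M_v$ and $\varphi_e(x)$ would be reachable at $v$.

Fix a non-full $v$. Let $V'$ be the least set which contains $v$ and all predecessors of its non-full members. Consider the linear program which minimizes $z_v$ subject to
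\[
z_w=h_w\quad(w\in V'\text{ full}),\qquad z_w\ge\varphi_e(z_u)\quad(w\in V'\text{ not full},\ e:u\to w).
\]
By induction on runs, every solution satisfies $z_w\ge M_w$ on $V'$. If $M_v<\infty$, then by~\eqref{eq:sup} $M$ is finite on $V'$ and is itself a solution. So $M_v=\infty$ if the program is infeasible, and otherwise $M_v$ is its optimum.
\end{proof}

\subsection{Infinite Runs}

Let $G$ be an AEG with all $N_v\subseteq\Realnn$, and let $F$ be a set of vertices. An infinite run is \emph{accepting} if it visits $F$ infinitely often. A \emph{loop} is a non-empty finite run which visits $F$ and ends in its first configuration.

Loops do not account for all accepting runs. A single vertex with interval $[0,1]$ and a strict edge $x\mapsto x$ has infinite runs but no loop. We therefore introduce the graph $G^+$, in which each $N_v$ is replaced by $[l_v,h_v)$ and all edges are non-strict. Vertices whose interval becomes empty are deleted. A value $\xi$ in $G^+$ stands for ``slightly more than $\xi$'' in $G$.

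\begin{lem}\label{le:loop}
If $G$ has an accepting run, then $G$ or $G^+$ has a loop.
\end{lem}

\begin{proof}
Suppose that $G$ has no loop. Drop a prefix of the accepting run so that all remaining edges occur infinitely often. If $v_i=v_j$ with $i<j$ and $F$ is visited in between, then $x_j<x_i$, since otherwise lowering $x_j$ to $x_i$ would give a loop.

So each value taken at a vertex $v$ exceeds all sufficiently late values at $v$. These values therefore converge to their infimum $\xi_v$ and never attain it, which gives $l_v\le\xi_v<h_v$. Taking limits along the occurrences of an edge $e:u\to v$ yields $\xi_v\le\varphi_e(\xi_u)$. The part of the run between two visits to the same vertex of $F$, with the values $\xi$, is then a loop of $G^+$.
\end{proof}

\begin{lem}\label{le:four}
$G$ has an accepting run, from some configuration, iff one of the following holds.
\begin{enumerate}
\item[(a)] $G$ has a loop through a configuration $(v,l_v)$ or $(v,h_v)$.
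\item[(b)] $G^+$ has a loop through a configuration $(v,l_v)$.
\item[(c)] For some edge $e:u\to v$, there is a run of $G$ which starts at $v$, visits $F$, and ends in a configuration $(u,x)$ with $\varphi_e(x)>h_v$.
\item[(d)] There is a closed path which visits $F$, has $h_v=\infty$ at all its vertices, and has slopes whose product exceeds $1$.
\end{enumerate}
\end{lem}

\begin{proof}
For a closed path $v_0,\dotsc,v_n=v_0$ with edge maps $\varphi_i(x)=a_ix+c_i$, put
\[
\lambda=(a_0\dotsm a_{n-1})^{-1/n},\qquad w_0=1,\qquad w_{i+1}=\lambda a_iw_i.
\]
Then all $w_i$ are positive and $w_n=w_0$.

\emph{Sufficiency.} A loop of $G$ can be repeated forever, which settles~(a). In case~(c), the first value of the run is at most $h_v<\varphi_e(x)$, so $e$ closes a loop. In case~(d) we have $\lambda<1$, so
\[
\varphi_i(\delta w_i)-\delta w_{i+1}=\delta(1-\lambda)a_iw_i+c_i
\]
is positive for large $\delta$. Hence the values $\delta w_i$ form a loop of $G$ for large $\delta$.

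In case~(b), let $\xi_i$ be the values of the loop. All numbers slightly above $\xi_i$ belong to $N_{v_i}$, and $x>\xi_i$ implies $\varphi_i(x)>\xi_{i+1}$. So from any value above $\xi_i$ we can step in $G$ to a value above $\xi_{i+1}$, and continue forever.

\emph{Necessity.} By Lemma~\ref{le:loop}, $G$ or $G^+$ has a loop, say with values $x_i$.

Suppose first that $\lambda\ge1$, and let $\delta=\min_i(x_i-l_{v_i})/w_i$. If $\delta=0$, then the loop itself gives (a) or~(b). If $\delta>0$, then $x_i-\delta w_i\in[l_{v_i},h_{v_i})$ for all $i$, and
\[
x_{i+1}-\delta w_{i+1}\le\varphi_i(x_i)-\delta a_iw_i=\varphi_i(x_i-\delta w_i).
\]
These values form a loop of $G^+$ through a lower endpoint, which is~(b).

Now suppose that $\lambda<1$, and let $\delta^*=\min_i(h_{v_i}-x_i)/w_i$. If $\delta^*=\infty$, we have~(d). If $\delta^*=0$, then the loop meets an upper endpoint, so it is a loop of $G$ and we have~(a). Otherwise choose $\delta$ with $\lambda\delta^*<\delta<\delta^*$. Each $x_i'=x_i+\delta w_i$ lies in the interior of $N_{v_i}$, and
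\[
\varphi_i(x_i')\ge x_{i+1}+(\delta/\lambda)w_{i+1}>x_{i+1}+\delta^*w_{i+1}>x_{i+1}'.
\]
Hence the $x_i'$ form a loop of $G$. For an index $i+1$ at which the minimum $\delta^*$ is attained, the same inequality gives $\varphi_i(x_i')>h_{v_{i+1}}$. Following the loop from position $i+1$ around to position $i$ shows~(c).
\end{proof}

\begin{prop}\label{pp:buchi}
Let all $N_v\subseteq\Realnn$ and $h_\sigma<\infty$. It is decidable in polynomial time whether there is an accepting run from $\sigma$.
\end{prop}

\begin{proof}
Using Lemma~\ref{le:sup}, replace each $N_v$ by $\Reach(v)$ and delete the unreachable vertices. The runs from $\sigma$ are unchanged, and every configuration is now reachable. So it suffices to test the conditions of Lemma~\ref{le:four} on the new graph.

Conditions (a)--(c) amount to linearly many queries. Condition~(d) holds iff, in the subgraph on the vertices with $h_v=\infty$, some strongly connected component meets $F$ and contains a cycle whose product of slopes exceeds $1$. The Bellman--Ford algorithm, with products in place of sums, tests this using numbers of polynomial length.
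\end{proof}

\subsection{Monotone Relations}

A relation $Q\subseteq L\times L$ is \emph{monotone} if $(x,y)\in Q$ implies $(x',y')\in Q$ for all $x',y'\in L$ with $x'\ge x$ and $y'\le y$.

\begin{lem}\label{le:gadget}
Given a monotone relation $Q$ as a union of polyhedra, one can construct in polynomial time an AEG with intervals in $\Realnn$, and with a source and a sink of interval $L$, which has a run from value $x$ at the source to value $y$ at the sink iff $(x,y)\in Q$.
\end{lem}

\begin{proof}
Take the lines bounding the given polyhedra and $L\times L$, and cut $L$ at the abscissae of their intersection points. This yields polynomially many cells $N$, each a point or an open interval. On a cell, the fiber $\{y\mid(x,y)\in Q\}$ is either constant, or always $[0,\psi(x)]$, or always $[0,\psi(x))$, for a non-constant affine map $\psi$. By monotonicity, $\psi$ has positive slope.

For each cell with non-empty fibers, add a vertex $w$ with interval $N$, and an identity edge from the source to $w$. If the fiber is given by $\psi$, add an edge with map $\psi$ from $w$ to the sink, strict if the fiber is half-open.

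If the fiber is a constant interval $J$, add a vertex $w'$ with interval $J$ and an identity edge from $w'$ to the sink. For bounded $J$, join $w$ to $w'$ by $x\mapsto x+\sup J$. For $J=\Realnn$, join them by the identity and add an edge $x\mapsto x+1$ from $w'$ to itself. In both cases exactly the values in $J$ can be reached at $w'$.

The sink is thus reached from $x$ with exactly those $y$ for which $(x',y)\in Q$ for some $x'\le x$. By monotonicity this is the claim.
\end{proof}

\begin{cor}\label{co:pwa}
Consider finite automata whose transitions update an energy level in $\Realnn$ by non-decreasing, piecewise affine partial functions with rational data and upward closed domains. Their reachability and B\"uchi problems are decidable in polynomial time.
\end{cor}

\begin{proof}
Replace each function $f$ by the graph which Lemma~\ref{le:gadget} gives for $\{(x,y)\mid0\le y\le f(x)\}$, with $L=\Realnn$. As the functions are non-decreasing, discarding energy does not affect either problem. Apply Propositions~\ref{pp:reach} and~\ref{pp:buchi}.
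\end{proof}

\section{Real-Time Energy Relations}\label{se:rel}

In this section the automaton is \emph{clock-free}: all guards are $\Realnn$ and there are no resets. We omit the clock from configurations. For states $s,s'$, let $R_{s,s'}$ be the set of all $(x,t,y)\in L\times\Realnn\times L$ such that a finite run of duration exactly $t$ leads from $(s,x)$ to some $(s',y')$ with $y'\ge y$. We will compute this relation in polynomial time.

Let $\Theta$ consist of $0$, all bounds of transitions, and $U$ if it is finite. A configuration $(q,\theta)$ is \emph{critical} if $\theta\in\Theta$. There are polynomially many critical configurations.

\subsection{Runs of Duration Zero}

Let $Z_{s,s'}$ be the subset of $R_{s,s'}$ on which $t=0$.

\begin{lem}\label{le:zero}
$Z_{s,s'}$ can be computed in polynomial time, as a union of closed polyhedra.
\end{lem}

\begin{proof}
Let $f(x)=\sup\{y\mid(x,0,y)\in Z_{s,s'}\}$, with $f(x)=\bot$ if the set is empty. All energy levels on a run of duration zero from $x$ lie in $\Int\cup(x+\Int)$, so finite values of $f$ are attained.

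For a critical configuration $\kappa=(q,\theta)$, let $\beta_\kappa$ be the least $x$ with $(x,0,\theta)\in Z_{s,q}$, if there is any such $x$. This minimum exists and is an integer, because each fixed sequence of transitions imposes an integer lower bound on $x$ or works for no $x$.

Form an AEG on the states, each with interval $L$. For every transition add a vertex with interval $L\cap[b,\infty)$, entered by an identity edge and left by an edge $x\mapsto x+p$. After attaching a source with interval $\{x\}$ to $s$ by an identity edge, Lemma~\ref{le:sup} evaluates $f$ at any rational $x$. After attaching a sink with interval $\{\theta\}$ to $q$, the same lemma applied to the dual graph gives $\beta_\kappa$.

Let $\beta<\beta'$ be consecutive among $0$, $U$ and the numbers $\beta_\kappa$, and put $C=f(\beta)$. If $C=\bot$, then $f=\bot$ on $[\beta,\beta')$, because $(s',0)$ is critical. If $C=\infty$, then $f=\infty$ there. Otherwise $C$ is an integer, and we claim that
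\begin{equation}\label{eq:two}
f(x)=\max(C,x+p)\quad\text{on }[\beta,\beta'),\qquad\text{for some }p\in\Int\cup\{-\infty\}.
\end{equation}
Consider a run of duration zero from $(s,x)$ to $s'$, with $x\in[\beta,\beta')$ and final energy above $C$. It contains no critical configuration $\kappa$. For otherwise $\beta_\kappa\le x$, hence $\beta_\kappa\le\beta$, and by monotonicity at least the same final energy could be obtained from $\beta$. In particular the run never meets the capacity, so its final energy is $x+p'$, where $p'$ is the sum of its prices.

Now move the initial energy continuously within the interval $I=\{x'\in[\beta,\beta')\mid x'+p'>C\}$, translating all energy levels along with it. The translate remains a run up to and including the first moment at which some level meets $\Theta$. By the previous paragraph there is no such moment in $I$. Hence $f(x')\ge x'+p'$ on $I$, and this also holds on the rest of $[\beta,\beta')$, where $x'+p'\le C$. In particular $p'\le C-\beta$. Taking for $p$ the largest such $p'$, or $-\infty$ if there is none, proves~\eqref{eq:two}.

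If $\beta'=\infty$, then $U=\infty$, so $f(x)\ge C+x-\beta$ and $p=C-\beta$. If $\beta'<\infty$, evaluate $f(\beta'-\frac12)$. A value above $C$ determines $p$. Otherwise $\beta'+p\le C$ by integrality, and we may take $p=-\infty$.

Thus $Z_{s,s'}$ has at most two pieces over each $[\beta,\beta')$, and one more over $x=U$ if $U$ is finite. We may replace the pieces by their closures, since $f$ is non-decreasing and its finite values are attained.
\end{proof}

\subsection{Normal Form}

A finite run is in \emph{normal form} if cutting it at all its critical configurations leaves pieces with at most two positive delays each.

\begin{lem}\label{le:normal}
For every finite run there is one in normal form with the same duration and the same first and last configurations.
\end{lem}

\begin{proof}
After merging adjacent delays and inserting zero delays, the run has the form
\[
(q_0,x_0)\xrightarrow{d_0}(q_0,x_0')\to(q_1,x_1)\xrightarrow{d_1}\dotsm\to(q_n,x_n)\xrightarrow{d_n}(q_n,x_n').
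\]
Among all runs with these transitions, this duration and these end configurations, choose one which maximizes the number of zero delays plus the number of critical configurations.

Suppose that it is not in normal form. Then there are $i<j<k$ with $d_i,d_j,d_k>0$ such that no configuration from $(q_i,x_i')$ to $(q_k,x_k)$ is critical. Choose a non-zero solution of
\[
\delta_i+\delta_j+\delta_k=0,\qquad r(q_i)\delta_i+r(q_j)\delta_j+r(q_k)\delta_k=0,
\]
and add $\mu\delta_i$, $\mu\delta_j$, $\mu\delta_k$ to the three delays, letting $\mu$ grow from $0$.

The levels from $x_i'$ to $x_k$ are below $U$, so they change affinely with $\mu$. The duration and the quantity $x_k+r(q_k)d_k$ stay constant, and hence so do all configurations outside this stretch. We have a run up to and including the first $\mu$ at which one of the three delays vanishes or one of the changing levels meets $\Theta$. Such a $\mu$ exists because one of $\delta_i,\delta_j,\delta_k$ is negative. The run obtained there contradicts maximality.
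\end{proof}

\subsection{General Runs}

As for the functions in~\cite{CFL19}, we compose relations by adding durations:
\[
P\compop P'=\{(x,t+t',y)\mid\exists z:(x,t,z)\in P,\ (z,t',y)\in P'\}.
\]
Monotonicity gives $R_{s,q}\compop R_{q,s'}\subseteq R_{s,s'}$. A single delay in a state $u$ is described by the closed polyhedron
\[
\Delta_u=\{(x,d,y)\in L\times\Realnn\times L\mid y\le x+r(u)d,\text{ and }d=0\text{ if }u\text{ is urgent}\}.
\]

\begin{thm}\label{th:rel}
For a clock-free automaton, $R_{s,s'}$ can be computed in polynomial time. In particular, it is a union of polynomially many polyhedra.
\end{thm}

\begin{proof}
Define
\[
W^{u,u'}_{s,s'}=Z_{s,u}\compop\Delta_u\compop Z_{u,u'}\compop\Delta_{u'}\compop Z_{u',s'},\qquad W_{s,s'}=\bigcup_{u,u'\in S}W^{u,u'}_{s,s'}.
\]
Then $W_{s,s'}\subseteq R_{s,s'}$, and $W_{s,s'}$ contains all triples witnessed by runs with at most two positive delays. By Lemma~\ref{le:zero} and elimination of a fixed number of variables, these relations can be computed in polynomial time as unions of closed polyhedra.

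Build a multigraph on the critical configurations. For $\kappa=(q,\theta)$, $\kappa'=(q',\theta')$ and states $u,u'$, it has an edge from $\kappa$ to $\kappa'$ labeled
\[
\{t\mid(\theta,t,\theta')\in W^{u,u'}_{q,q'}\},
\]
provided this set is non-empty. Each label is a closed set. If $u$ or $u'$ is non-urgent with non-negative rate, then its delay can be prolonged, so the label is upward closed. Otherwise both delays can be shortened, so the label is downward closed in $\Realnn$. Every label thus has the form $[a,\infty)$ or $[0,a]$.

Let $D(\kappa,\kappa')$ be the union, over all paths from $\kappa$ to $\kappa'$, of the Minkowski sums of their labels, where the empty path contributes $\{0\}$. We distinguish two kinds of paths.
\begin{itemize}
\item Those with only bounded labels contribute $[0,a]$, where $a$ is the length of a longest such path with respect to upper endpoints. They contribute $\Realnn$ if these lengths are unbounded.
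\item Those with an unbounded label contribute $[a,\infty)$, where $a$ is the length of a shortest such path with respect to lower endpoints.
\end{itemize}
Either kind may be absent. So $D(\kappa,\kappa')$ is a union of at most two intervals, which the Bellman--Ford algorithm finds in polynomial time.

Finally, $R_{s,s'}$ is the union of $W_{s,s'}$ and the sets
\[
\{(x,t_1+t_2+t_3,y)\mid(x,t_1,\theta)\in W_{s,q},\ t_2\in D(\kappa,\kappa'),\ (\theta',t_3,y)\in W_{q',s'}\}
\]
for all critical $\kappa=(q,\theta)$ and $\kappa'=(q',\theta')$. These sets are contained in $R_{s,s'}$ by composition. Conversely, take a witnessing run in normal form (Lemma~\ref{le:normal}). If it has no critical configuration, it is covered by $W_{s,s'}$. Otherwise take for $\kappa$ and $\kappa'$ its first and last critical configurations. One more elimination of a fixed number of variables computes the union.
\end{proof}

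\section{Complexity}\label{se:compl}

We return to a general one-clock energy automaton $A$. Let $K_0$ consist of $0$, the finite guard endpoints and the reset values. Put $m=\max K_0$ and $K=K_0\cup\{m+1\}$. Guards do not distinguish clock values above $m$, so we let the clock jump back to $m+1$ whenever it reaches $m+2$.

For $k\in K$, let $k^+$ be the next larger element of $K\cup\{m+2\}$. We call $(k,k^+)$ a \emph{region}. A region has length at least $1$, and each guard either contains it or is disjoint from it.

Omit the zero delays of an accepting run, and cut it whenever the clock has a value in $K$, splitting delays if necessary. The pieces are called \emph{sections}. A section which starts with clock value $k$ is one of the following:
\begin{enumerate}
\item[(S1)] a single transition;
\item[(S2)] a positive delay, a finite reset-free run inside $(k,k^+)$, and a positive delay up to $k^+$;
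\item[(S3)] a positive delay, a finite reset-free run inside $(k,k^+)$, and a transition with a reset;
\item[(S4)] a positive delay and an infinite reset-free run inside $(k,k^+)$.
\end{enumerate}
A single delay from $k$ to $k^+$ counts as (S2), by splitting it in two. We first dispose of type~(S4).

\begin{lem}\label{le:zeno}
One can construct in polynomial time an automaton $A'$ such that $A$ has an accepting run from $(s_0,0,x_0)$ iff $A'$ has one without a section of type~\textup{(S4)}.
\end{lem}

\begin{proof}
For each region $J=(k,k^+)$, add a copy of $S$ in which all states are urgent and the copies of $F$ are accepting. Give it copies of the reset-free transitions whose guards contain $J$, now with guard $\Realnn$. From each state $s$, add a transition to its copy with price and bound $0$ and a reset to $0$. Its guard is $J$ if $k<m$, and $(m,\infty)$ otherwise.

The set $K$ is unchanged, and each transition inside a copy is a section of type~(S1). Runs which enter a copy correspond to runs of $A$ which stop delaying inside a region. It therefore suffices to show that an accepting run with a section of type~(S4) can be made to stop delaying within that section.

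First remove all delays in states of negative rate from this section, except for its initial delay. The clock stays in the region and no energy level decreases. The remaining delays gain a finite total amount $\Gamma$ of energy, because their total duration is finite.

A transition either preserves the fractional part of the energy $x$ or sets it to $0$. So these delays raise $\lfloor x\rfloor$ by at most $\Gamma+1$ in total, and from some point on no delay changes $\lfloor x\rfloor$. Since
\[
\lfloor\min(U,x+p)\rfloor=\min(U,\lfloor x\rfloor+p)\qquad\text{and}\qquad x\ge b\iff\lfloor x\rfloor\ge b,
\]
all later transitions can be taken without delays from energy $\lfloor x\rfloor$, and hence from $x$.
\end{proof}

Next we turn divergence into a B\"uchi condition. The usual construction needs a second clock, which we cannot afford. Let $\rho=\max(1,\max_s|r(s)|)$ and $\varepsilon=1/(2\rho)$. Call a finite section \emph{long} if its duration is at least $\varepsilon$, and \emph{accepting} if it contains a transition into $F$.

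\begin{lem}\label{le:div}
$A$ has a divergent accepting run from $(s_0,0,x_0)$ iff it has an accepting run from there with infinitely many long sections.
\end{lem}

\begin{proof}
A run with infinitely many long sections diverges. For the converse, take a divergent accepting run with only finitely many long sections, and consider a suffix with none. All its sections have type (S1) or~(S3). In a section of type~(S3), we may replace the delays by any positive delays of sum less than $1$ without affecting the guards or the final clock value.

Suppose that infinitely many sections contain a positive delay in a state of non-negative rate. Prolong one such delay by $\varepsilon$ in each of them. These sections become long, their durations stay below $2\varepsilon\le1$, and no energy level decreases.

Otherwise, pass to a later suffix in which all delays have negative rate. Let $x$ be its initial energy, and number its steps $1,2,\dotsc$. If step $n$ is a delay, let $e_n>0$ be the energy it consumes and put $p_n=0$. If it is a transition, let $p_n$ be its price and put $e_n=0$. Divergence gives $\sum_ne_n=\infty$. The energy after step $j$ is the minimum of
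\[
x+\sum_{n\le j}(p_n-e_n)\qquad\text{and}\qquad U+\sum_{i<n\le j}(p_n-e_n)\quad(1\le i\le j).
\]
It must be at least the bound of step $j+1$ if that step is a transition, and at least $0$ otherwise. The energy constraints on the delays are therefore a family of inequalities
\[
\sum_{n\in I}e_n\le C_I
\]
over finite intervals $I$ of indices. The constants $C_I$ do not depend on the delays, and they are integers unless $1\in I$.

Select infinitely many delays such that the steps before the first, and the steps strictly between any two, consume at least $2$. A section which is not long consumes less than $\frac12$, so the selected delays lie in different sections. Give each selected delay the length $\varepsilon$, so that it consumes at most $\frac12$, and halve all other delays. Infinitely many sections are now long, and all have duration less than $\frac32\varepsilon<1$.

It remains to check the inequalities. Let $I$ contain $q$ selected delays and have old sum $\Sigma\le C_I$. Its new sum is at most $(\Sigma+q)/2$, which is at most $C_I$ if $q\le\Sigma$. This covers the case $q=0$, the case $q\ge2$, where $\Sigma\ge2(q-1)$, and the case $1\in I$, where $\Sigma\ge2q$. In the remaining case $q=1$ and $C_I$ is an integer with $C_I\ge\Sigma>0$. Then $C_I\ge1$, and again $(\Sigma+1)/2\le C_I$.
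\end{proof}

For $s,s'\in S$ and $k,k'\in K$, let $Q$ be the set of all $(x,y)\in L\times L$ such that a finite section leads from $(s,k,x)$ to some $(s',k',y')$ with $y'\ge y$. Define $Q^{\mathrm{acc}}$ and $Q^{\mathrm{long}}$ in the same way, using only accepting or only long sections. All three relations are monotone.

\begin{lem}\label{le:sections}
$Q$, $Q^{\mathrm{acc}}$ and $Q^{\mathrm{long}}$ can be computed in polynomial time.
\end{lem}

\begin{proof}
Type~(S1) is immediate. For the other types, form a clock-free automaton from the reset-free transitions whose guards contain $(k,k^+)$. Add to its states a bit which records whether a transition into $F$ has been taken, and compute its relations $R$ by Theorem~\ref{th:rel}.

Sections of types (S2) and~(S3) begin with a part described by
\[
d>0,\qquad(x,d,x_1)\in\Delta_s,\qquad(x_1,t,x_2)\in R_{(s,0),(q,i)}
\]
for some state $q$ and bit $i$. For type~(S2) we require $q=s'$ and $k'=\min(k^+,m+1)$, and add
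\[
d'>0,\qquad(x_2,d',y)\in\Delta_q,\qquad d+t+d'=k^+-k.
\]
For type~(S3) we choose a transition from $q$ to $s'$ which resets to $k'$ and whose guard contains the region, and add
\[
d+t<k^+-k,\qquad x_2\ge b,\qquad y\le x_2+p,\qquad y\in L.
\]
Being long is one more linear inequality on the duration. Being accepting is a condition on $i$ and, for type~(S3), on the last transition. Now eliminate $d,d',t,x_1,x_2$, and take the union over the polynomially many choices.
\end{proof}

\begin{thm}\label{th:main}
Problems~\ref{pr:reach}, \ref{pr:cover}, \ref{pr:buchi} and~\ref{pr:div} are decidable in polynomial time for one-clock energy automata. In particular, state reachability, coverability and B\"uchi acceptance for RTEAs are decidable in polynomial time.
\end{thm}

\begin{proof}
We begin with Problem~\ref{pr:div}. Build an AEG with \emph{main} vertices $(s,k,j)\in S\times K\times\{0,1,2\}$, each with interval $L$. Connect $(s,k,j)$ to $(s',k',j')$ by the graph of Lemma~\ref{le:gadget} for the following relation, computed by Lemma~\ref{le:sections}:
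\[
\begin{array}{ll}
Q&\text{if }(j,j')\in\{(0,0),(1,1),(2,0)\},\\
Q^{\mathrm{acc}}&\text{if }(j,j')=(0,1),\\
Q^{\mathrm{long}}&\text{if }(j,j')=(1,2).
\end{array}
\]
Add a source with interval $\{x_0\}$ and an identity edge to $(s_0,0,0)$. The accepting vertices are the main vertices with $j=2$.

A run of $A$ with infinitely many accepting and infinitely many long sections gives an accepting run of the graph, with the same energy levels at the main vertices. Conversely, an accepting run of the graph is a sequence of finite passages between main vertices, and each passage realizes a pair in the corresponding relation. By induction and monotonicity, $A$ can follow it section by section, always with at least as much energy. The resulting run has infinitely many accepting and infinitely many long sections. By Lemma~\ref{le:div} and Proposition~\ref{pp:buchi}, Problem~\ref{pr:div} is decidable in polynomial time.

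For Problem~\ref{pr:buchi}, apply the same construction to the automaton $A'$ of Lemma~\ref{le:zeno}, with $Q$ in place of $Q^{\mathrm{long}}$.

For Problem~\ref{pr:cover}, the answer is no if $y>U$. Otherwise add a new state of rate $0$, with a transition to itself of guard $\Realnn$ and price and bound $0$. For each transition into $F$, add a copy which enters the new state and has bound $\max(b,y-p)$. With the new state as the only accepting one, this is an equivalent instance of Problem~\ref{pr:buchi}. Problem~\ref{pr:reach} is the case $y=0$.
\end{proof}

\begin{rem}
Three natural extensions of Theorem~\ref{th:main} fail unless $\mathrm P=\mathrm{NP}$. With a second clock, reachability is PSPACE-hard even without energy~\cite{FJ15}. If exceeding the capacity is forbidden, the model contains bounded one-counter automata, for which reachability is PSPACE-complete~\cite{FJ15}.

Finally, a total time budget in addition to a resettable clock makes coverability NP-hard, by a subset-sum construction as in~\cite{LMS04}. Given positive integers $a_1,\dotsc,a_n$ and $t$, take $U=\infty$ and states $s_0,\dotsc,s_n$ of rate $1$. Join $s_{i-1}$ to $s_i$ by two transitions with guards $\{0\}$ and $\{a_i\}$, both with price and bound $0$ and a reset to $0$. From energy $0$, the state $s_n$ can be entered with energy at least $t$ within time $t$ iff some of the $a_i$ sum to $t$.
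\end{rem}

\section{Conclusion}

We have shown that reachability, coverability and B\"uchi acceptance, with or without time divergence, can be decided in polynomial time for one-clock automata with arbitrary rates, prices and capacity. Two facts make this possible. Between clock constants, the behavior of an automaton has a description of polynomial size. Across resets, it is enough to answer reachability queries in an affine energy graph, and no composite energy function has to be constructed.

We have not tried to optimize the degree of the polynomial, which is large, and our algorithms call a general linear programming routine. Since all programs in Section~\ref{se:graphs} have two variables per inequality, a faster combinatorial algorithm may well exist. Our methods do not address two-player games, or decidability with two or three clocks.

\begin{thebibliography}{99}

\bibitem{AS80}
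B.~Aspvall and Y.~Shiloach.
A polynomial time algorithm for solving systems of linear inequalities with two variables per inequality.
\emph{SIAM J. Comput.} 9(4), 1980.

\bibitem{BSWZ17}
M.~Baum, J.~Sauer, D.~Wagner, and T.~Z\"undorf.
Consumption profiles in route planning for electric vehicles: Theory and applications.
In \emph{SEA}, 2017.

\bibitem{BFH01}
G.~Behrmann, A.~Fehnker, T.~Hune, K.~G. Larsen, P.~Pettersson, J.~Romijn, and F.~Vaandrager.
Minimum-cost reachability for priced timed automata.
In \emph{HSCC}, 2001.

\bibitem{BFLM10}
P.~Bouyer, U.~Fahrenberg, K.~G. Larsen, and N.~Markey.
Timed automata with observers under energy constraints.
In \emph{HSCC}, 2010.

\bibitem{BFLMS08}
P.~Bouyer, U.~Fahrenberg, K.~G. Larsen, N.~Markey, and J.~Srba.
Infinite runs in weighted timed automata with energy constraints.
In \emph{FORMATS}, 2008.

\bibitem{BLM14}
P.~Bouyer, K.~G. Larsen, and N.~Markey.
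Lower-bound-constrained runs in weighted timed automata.
\emph{Perform. Eval.} 73, 2014.

\bibitem{CFL19}
D.~Cachera, U.~Fahrenberg, and A.~Legay.
An $\omega$-algebra for real-time energy problems.
\emph{Log. Methods Comput. Sci.} 15(2:17), 2019. arXiv:1701.08524.

\bibitem{DKTTZ24}
D.~Dorfman, H.~Kaplan, R.~E. Tarjan, M.~Thorup, and U.~Zwick.
Minimum-cost paths for electric cars.
In \emph{SOSA}, 2024. arXiv:2403.16936.

\bibitem{DFS}
S.~Dziadek, U.~Fahrenberg, and P.~Schlehuber-Caissier.
$\omega$-Regular energy problems.
\emph{Formal Aspects Comput.} arXiv:2205.04392.

\bibitem{EF}
D.~Ejsing-Duun and L.~Fontani.
Infinite runs in recharge automata.
Report, Department of Computer Science, Aalborg University.

\bibitem{EFLQ13}
Z.~\'Esik, U.~Fahrenberg, A.~Legay, and K.~Quaas.
Kleene algebras and semimodules for energy problems.
In \emph{ATVA}, 2013. arXiv:1307.0635.

\bibitem{FJ15}
J.~Fearnley and M.~Jurdzi\'nski.
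Reachability in two-clock timed automata is PSPACE-complete.
\emph{Inf. Comput.} 243, 2015.

\bibitem{GLRSSW09}
T.~Gawlitza, J.~Leroux, J.~Reineke, H.~Seidl, G.~Sutre, and R.~Wilhelm.
Polynomial precise interval analysis revisited.
In \emph{Efficient Algorithms}, LNCS 5760, 2009.

\bibitem{KMM11}
S.~Khuller, A.~Malekian, and J.~Mestre.
To fill or not to fill: The gas station problem.
\emph{ACM Trans. Algorithms} 7(3), 2011.

\bibitem{LMS04}
F.~Laroussinie, N.~Markey, and Ph.~Schnoebelen.
Model checking timed automata with one or two clocks.
In \emph{CONCUR}, 2004.

\bibitem{Sch86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\end{thebibliography}

\end{document}
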